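\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Reverse Faber--Krahn inequality in every dimension]{The reverse Faber--Krahn inequality for Robin problems with negative parameter in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin eigenvalue, Bareket's conjecture, Wulff shape, ABP method}
\subjclass[2020]{35P15, 35P30, 49Q10}

\begin{abstract}
We study the first Robin eigenvalue of the anisotropic $p$-Laplacian with a negative boundary parameter $\beta$. For every dimension, every $1<p<\infty$ and every norm, we prove that the Wulff shape is the only maximizer among all Lipschitz domains of given measure, as long as $|\beta|$ lies below an explicit threshold. The threshold is asymptotically optimal in high dimension. In particular, for the Laplacian, Bareket's conjecture holds for arbitrary domains of $\R^n$ with volume radius $R$ up to $|\beta|R=\log n-o(1)$, and it first fails before $\log n+\frac12\log\log n+O(1)$.
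\end{abstract}

\maketitle

\section{Introduction}

Given a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, a norm $H$ of $\R^n$ and $1<p<\infty$, consider
\begin{equation}\label{eq:lambda}
\lambda_1(\Omega)=\lambda_1(\Omega,\beta)=\min_{\substack{u\in W^{1,p}(\Omega)\\ u\ne0}}
\frac{\displaystyle\int_\Omega H(Du)^p\,dx+\beta\int_{\de\Omega}|u|^pH(\nu)\,d\sigma}{\displaystyle\int_\Omega|u|^p\,dx},
\end{equation}
where $\nu$ is the outer unit normal. If $H$ is smooth and $F_p(\xi)=H(\xi)^{p-1}H_\xi(\xi)$, a minimizer solves
\begin{equation}\label{eq:pde}
\begin{cases}
-\dive F_p(Du)=\lambda_1(\Omega)|u|^{p-2}u&\text{in }\Omega,\\
F_p(Du)\cdot\nu+\beta H(\nu)|u|^{p-2}u=0&\text{on }\de\Omega .
\end{cases}
\end{equation}
Let $\W_R$ be the Wulff shape with $|\W_R|=|\Omega|$. For $\beta>0$, Della Pietra and Gavitone \cite{dpg} proved that $\lambda_1(\Omega)\ge\lambda_1(\W_R)$, extending the Euclidean theorems of \cite{bos,dan,bd}. This paper deals with the other sign, $\beta<0$, and with the reverse inequality
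\begin{equation}\label{eq:rfk}
\lambda_1(\Omega)\le\lambda_1(\W_R),\qquad|\Omega|=|\W_R|.
\end{equation}
By scaling, $\beta$ and $R$ enter this question only through the \emph{coupling}
\[
t=|\beta|^{\frac1{p-1}}R .
\]

For the Euclidean Laplacian, \eqref{eq:rfk} goes back to a conjecture made by Bareket in 1977 \cite{bar}. Ferone, Nitsch and Trombetti \cite{fnt} proved it for domains close to a ball. Freitas and Krej\v ci\v r\'ik \cite{fk} showed that spherical shells violate it when $t$ is large (see \cite{kp} for the $p$-Laplacian). They also showed that it holds for all smooth planar domains when $t$ is small. The sharp planar threshold is the subject of the recent preprint \cite{planar}, and the planar result for small $t$ was extended to anisotropic operators with $p=2$ by Paoli and Trani \cite{pt}.

Antunes, Freitas and Krej\v ci\v r\'ik \cite{afk} conjectured that, in every dimension, the ball is the maximizer among all domains up to a positive critical coupling, and that shells take over afterwards. The proof in \cite{fk} relies on a bound for the length of parallel curves which is special to the plane. For $n\ge3$, the best result we know is due to Gavitone, Krej\v ci\v r\'ik and Paoli \cite{gkp}, who obtained \eqref{eq:rfk} for the Laplacian when $\Omega$ is \emph{convex} and $t$ is sufficiently small.

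We prove \eqref{eq:rfk} with no assumption on the geometry or topology of $\Omega$, for all $n$, $p$ and $H$, in an explicit range. A sufficient condition is
\begin{equation}\label{eq:range}
(p-1)\,t\Big(1+\frac tn\Big)\le\log n .
\end{equation}
In this range equality holds only for Wulff shapes, and the difference of the eigenvalues controls the isoperimetric deficit of $\Omega$ (Theorem \ref{th:main}). This establishes the first half of the conjecture in \cite{afk}. Moreover, \eqref{eq:range} is asymptotically optimal. If $T_n$ denotes the coupling at which \eqref{eq:rfk} first fails, then for fixed $p$ and large $n$
\[
\log n-o(1)\le(p-1)\,T_n\le\log n+\frac{p-1}{p}\log\log n+8
\]
(Theorem \ref{th:critical}). We do not determine the exact value of $T_n$ or the maximizers beyond it. Nor do we treat convex sets at large coupling, for which see the survey \cite{kre}.

The source of \eqref{eq:rfk} is a linear inequality between the measure and the anisotropic perimeter $P$, valid for every $\beta<0$ and $R>0$ (Theorem \ref{th:linear}):
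\[
\lambda_1(\Omega)\ge\lambda_1(\W_R)\quad\Longrightarrow\quad
|\Omega|-|\W_R|\ge\frac{R\,(1-\Theta(t))}{n-1}\big(P(\Omega)-P(\W_R)\big).
\]
Here $\Theta$ is an increasing function computed from the radial eigenfunction, with $\Theta(0^+)=1/n$. The same inequality shows that the Wulff shape maximizes $\lambda_1$ at fixed perimeter for every $\beta<0$ (Corollary \ref{cor:per}). For the Laplacian, the perimeter constraint was treated in the plane in \cite{afk}, for convex sets in \cite{bfnt}, and most recently by Zhao \cite{zhao}. We claim no novelty for that case of the corollary, nor for the planar case in \cite{pt}.

The proof does not use parallel coordinates. It works on the lower contact set of $\log u$, following Cabr\'e's proof of the isoperimetric inequality \cite{cab,crs}. We also borrow two other ideas. One is the convex envelope with constrained slopes used in \cite{cgprs}. The other is Gromov's way of estimating a perimeter by the divergence of a bounded field (see \cite{fmp}). The difficulty here is that the Jacobian matrix of the radial flux is not a multiple of the identity, so the usual arithmetic--geometric mean inequality is not sharp. We build from the radial eigenfunction a monotone field for which a weighted version is sharp.

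Section 2 fixes the notation, and Section 3 collects the properties of $\lambda_1$ that we need. Section 4 is devoted to the radial problem and to the function $\Theta$. The estimate on the contact set is proved in Section 5. The main results are stated and proved in Section 6.

\section{Notation and preliminaries}

Throughout the paper
\[
b=-\beta>0,\qquad m=n-1,\qquad p'=\frac p{p-1}.
\]
The polar norm of $H$ is $H^o(x)=\sup_{\xi\ne0}x\cdot\xi/H(\xi)$, so that $x\cdot\xi\le H^o(x)H(\xi)$. We set $\W_R=\{H^o<R\}$, $\kappa_n=|\W_1|$ and
\[
P(\Omega)=\int_{\de\Omega}H(\nu)\,d\sigma .
\]
Almost everywhere, $H(DH^o)=1$ and $x\cdot DH^o(x)=H^o(x)$. On $\de\W_R$ we have $x\cdot\nu=RH(\nu)$ almost everywhere, and
\begin{equation}\label{eq:polar}
P(\W_R)=n\kappa_nR^{m},\qquad\int_{\W_R}g(H^o(x))\,dx=n\kappa_n\int_0^Rg(r)\,r^m\,dr .
\end{equation}
The anisotropic isoperimetric inequality \cite{fm,fmp} states that
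\begin{equation}\label{eq:wulff}
P(\Omega)\ge n\kappa_n^{1/n}|\Omega|^{m/n}.
\end{equation}
A bounded Lipschitz domain gives equality if and only if it is a translate of some $\W_R$.

We call $H$ \emph{regular} if $H\in C^\infty(\R^n\setminus\{0\})$ and the Hessian of $H^2$ is positive definite there. In this case $H^o$ is regular too, $H_\xi$ maps each level set $\{H=c\}$, $c>0$, onto $\de\W_1$, and $H_{\xi\xi}$ is positive semidefinite of rank $m$. Every norm is a limit of regular norms, uniformly on the unit sphere.

\section{The first eigenvalue problem}

The minimum in \eqref{eq:lambda} is finite and attained, by the compactness of the trace operator and the inequality
\begin{equation}\label{eq:trace}
\int_{\de\Omega}|u|^p\,d\sigma\le\eps\int_\Omega|Du|^p\,dx+C_\eps\int_\Omega|u|^p\,dx .
\end{equation}
Testing with a constant gives $\lambda_1(\Omega,\beta)<0$. As a function of $\beta\in\R$, the eigenvalue is a minimum of affine functions. It is therefore concave and continuous. Since it vanishes at $0$,
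\begin{equation}\label{eq:concave}
\lambda_1(\Omega,\theta\beta)\ge\theta\,\lambda_1(\Omega,\beta)\qquad\text{for }0\le\theta\le1 .
\end{equation}

\begin{prop}\label{pr:log}
Let $H$ be regular and $\de\Omega$ of class $C^\infty$. There is a function $w\in C^1(\overline\Omega)$, smooth in $\Omega\cap\{Dw\ne0\}$, such that
\begin{equation}\label{eq:w}
\begin{cases}
\dive F_p(Dw)+(p-1)H(Dw)^p=-\lambda_1(\Omega)&\text{in }\Omega\cap\{Dw\neq0\},\\
F_p(Dw)\cdot\nu=bH(\nu)&\text{on }\de\Omega,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:integrated}
(p-1)\int_\Omega H(Dw)^p\,dx=-\lambda_1(\Omega)|\Omega|-bP(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Let $u\ge0$ be a minimizer. It is bounded by Moser's iteration, in which \eqref{eq:trace} absorbs the boundary term. Bounded solutions of the conormal problem \eqref{eq:pde} belong to $C^{1,\alpha}(\overline\Omega)$ \cite[Theorem 2]{lie}. The Harnack inequality \cite{tru} gives $u>0$ in $\Omega$. Where $Du\ne0$ the equation is locally uniformly elliptic with smooth data, so $u$ is smooth there.

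Suppose that $u(x_0)=0$ at some $x_0\in\de\Omega$. Then $Du(x_0)$ is parallel to $\nu$, and the boundary condition forces $Du(x_0)=0$. Take a Wulff shape $y+\W_\rho\subset\Omega$ with $x_0$ on its boundary, and put $r=H^o(x-y)$ and $V=e^{-Mr}-e^{-M\rho}$. For large $M$,
\[
\dive F_p(DV)=\Big((p-1)M-\frac mr\Big)(Me^{-Mr})^{p-1}\ge|\lambda_1(\Omega)|\,V^{p-1}\quad\text{in }\{\rho/2<r<\rho\}.
\]
The comparison principle applies because $\lambda_1(\Omega)<0$. It gives $u\ge cV$ in this annulus for some $c>0$, which contradicts $Du(x_0)=0$.

Thus $u>0$ in $\overline\Omega$, and $w=\log u$ satisfies \eqref{eq:w}. Testing \eqref{eq:pde} with $u^{1-p}$ gives \eqref{eq:integrated}.
\end{proof}

The next lemma allows us to reduce everything to this smooth setting.

\begin{lemma}\label{le:approx}
Let $\Omega$ be a bounded Lipschitz domain and $H$ a norm. There are smooth domains $\Omega_j$ and regular norms $H_j\to H$ such that, computing perimeter and eigenvalue of $\Omega_j$ with respect to $H_j$,
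\[
|\Omega_j|\to|\Omega|,\qquad P(\Omega_j)\to P(\Omega),\qquad\liminf_j\lambda_1(\Omega_j,\beta)\ge\lambda_1(\Omega,\beta)\quad\text{for all }\beta<0 .
\]
\end{lemma}

\begin{proof}
We use the approximation of Ne\v cas (see \cite[Theorem 1.12]{ver}). It provides smooth domains $\Omega_j$ exhausting $\Omega$ and a fixed finite family of coordinate cylinders covering $\de\Omega$ and $\de\Omega_j$. In each cylinder these boundaries are graphs of equi-Lipschitz functions $\gamma$ and $\gamma_j$, with $\gamma_j\to\gamma$ uniformly and $D\gamma_j\to D\gamma$ almost everywhere. The first two limits follow. Moreover, \eqref{eq:trace} and the extension theorem hold in $\Omega_j$ with uniform constants.

Let $u_j$ be minimizers with unit norm in $L^p(\Omega_j)$, along a subsequence realizing the lower limit. Since $\lambda_1(\Omega_j,\beta)<0$, they have extensions bounded in $W^{1,p}(\R^n)$. We may assume that these converge to some $u$, weakly in $W^{1,p}$ and strongly in $L^p(\Omega)$ and $L^p(\de\Omega)$. Then $\|u\|_{L^p(\Omega)}=1$. In each cylinder,
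\[
\int|u_j(x',\gamma_j(x'))-u_j(x',\gamma(x'))|^p\,dx'\le\|\gamma_j-\gamma\|_\infty^{p-1}\int_{\R^n}|Du_j|^p\,dx\to0 .
\]
Hence the boundary terms converge to $\int_{\de\Omega}|u|^pH(\nu)\,d\sigma$. The gradient terms are lower semicontinuous on every compact subset of $\Omega$, and the last assertion follows.
\end{proof}

Lower bounds for the eigenvalue come from the following standard observation.

\begin{lemma}\label{le:field}
Let $X$ be a Lipschitz vector field on $\overline\Omega$ with
\[
\dive X+(p-1)H^o(X)^{p'}\le\Lambda\ \text{ a.e. in }\Omega,\qquad X\cdot\nu\ge bH(\nu)\ \text{ a.e. on }\de\Omega .
\]
Then $\lambda_1(\Omega,-b)\ge-\Lambda$.
\end{lemma}

\begin{proof}
For $u\in W^{1,p}(\Omega)$, the divergence theorem and Young's inequality give
\begin{align*}
b\int_{\de\Omega}|u|^pH(\nu)\,d\sigma&\le\int_\Omega\big(|u|^p\dive X+p|u|^{p-1}H^o(X)H(Du)\big)dx\\
&\le\int_\Omega\big(\Lambda|u|^p+H(Du)^p\big)dx .\qedhere
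\end{align*}
\end{proof}

\section{The eigenvalue problem in the radial case}

\begin{theo}\label{th:radial}
Given $R,b>0$, there are a unique $\Lambda>0$ and a unique nonnegative $h\in C^1([0,R])$ such that
\begin{equation}\label{eq:riccati}
h'+\frac mr\,h+(p-1)h^{p'}=\Lambda,\qquad h(0)=0,\qquad h(R)=b .
\end{equation}
The function $h$ is positive and smooth in $]0,R]$, and $h'(0)=\Lambda/n$. For every norm $H$ we have $\lambda_1(\W_R,-b)=-\Lambda$, with eigenfunction $\varrho(H^o(x))$, where
\[
\varrho(r)=\exp\int_0^rh(s)^{\frac1{p-1}}\,ds .
\]
\end{theo}

\begin{proof}
Minimize the Euclidean quotient \eqref{eq:lambda} among radial functions in the ball of radius $R$. Let $-\Lambda<0$ be the minimum and $\varrho\ge0$ the profile of a minimizer. Then
\[
r^m|\varrho'|^{p-2}\varrho'=\Lambda\int_0^rs^m\varrho^{p-1}\,ds,\qquad\varrho'(R)^{p-1}=b\,\varrho(R)^{p-1}.
\]
So $\varrho$ is nondecreasing and $(\varrho')^{p-1}\le\frac{\Lambda r}n\varrho^{p-1}$. Since $\varrho\not\equiv0$, Gronwall's lemma gives $\varrho(0)>0$, and we normalize $\varrho(0)=1$. The function $h=(\varrho'/\varrho)^{p-1}$ is positive and smooth in $]0,R]$, and it solves \eqref{eq:riccati}. As $r\to0$ we have $h(r)/r\to\Lambda/n$, and hence $h'(r)\to\Lambda/n$.

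Now let $(\Lambda,h)$ be any solution and $H$ any norm. Lemma \ref{le:field} applies in $\W_R$ to
\[
X(x)=h(H^o(x))\frac{x}{H^o(x)},
\]
and all the inequalities in its proof are equalities for $u=\varrho(H^o)$. Thus $\lambda_1(\W_R,-b)=-\Lambda$, which determines $\Lambda$. Two nonnegative solutions $h_1,h_2$ with this $\Lambda$ satisfy $(r^m|h_1-h_2|)'\le0$, so they coincide.
\end{proof}

The function $h$ is the counterpart of the function $\beta_r$ used for positive parameters in \cite{bd,dpg}. We set
\[
\tau=\frac hr,\qquad\delta=\tau-h',
\]
so that $\tau'=-\delta/r$.

\begin{lemma}\label{le:mono}
In $]0,R]$ we have
\begin{equation}\label{eq:system}
(r^n\delta)'=p\,r^nh^{\frac1{p-1}}h',\qquad(\varrho^ph')'=\frac mr\,\varrho^p\delta,
\end{equation}
and
\begin{equation}\label{eq:order}
0<h'<\tau,\qquad\frac bR\le\tau<\frac\Lambda n .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:riccati} gives $h''=-p\,h^{1/(p-1)}h'+m\delta/r$, from which \eqref{eq:system} follows. Suppose that $h'>0$ in an interval $]0,r_0[$, as is the case for small $r_0$. The first identity gives $\delta>0$ in $]0,r_0]$. The second then gives $\varrho(r_0)^ph'(r_0)>\Lambda/n$. So $h'$ has no first zero, and $\delta>0$ throughout. Hence $\tau$ decreases strictly from $\Lambda/n$ to $b/R$.
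\end{proof}

We now define
\begin{equation}\label{eq:theta}
\Theta=\frac{\varrho(R)^p\,h'(R)}{\Lambda}.
\end{equation}
This number does not change if $h(r)$ is replaced by $R^{p-1}h(Rr)$, $\Lambda$ by $R^p\Lambda$ and the radius by $1$. For fixed $n$ and $p$ it therefore depends only on $t=b^{1/(p-1)}R$, and we write $\Theta(t)$.

\begin{rem}\label{re:restrict}
For $0<\rho\le R$, the restriction of $h$ to $[0,\rho]$ solves \eqref{eq:riccati} with radius $\rho$, boundary value $h(\rho)$ and the same $\Lambda$. Thus $\lambda_1(\W_\rho,-h(\rho))=-\Lambda$. The corresponding coupling $t_\rho=\rho\,h(\rho)^{1/(p-1)}$ increases from $0$ to $t$, and $\Theta(t_\rho)=\varrho(\rho)^ph'(\rho)/\Lambda$.
\end{rem}

\begin{lemma}\label{le:theta}
The function $\Theta$ is continuous and strictly increasing, and
\[
\frac1n<\Theta(t)<\frac1n\exp\Big((p-1)\,t\Big(1+\frac tn\Big)\Big).
\]
In particular, \eqref{eq:range} implies $\Theta(t)<1$.
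\end{lemma}

\begin{proof}
Everything except the upper bound follows from Remark \ref{re:restrict} and Lemma \ref{le:mono}. Take $R=1$ and put $\omega=nb/\Lambda<1$. Evaluating \eqref{eq:riccati} at $r=1$ and using $h'(1)<b$, we get $\Lambda<nb+(p-1)bt$. Hence
\[
1-\omega\le\frac1\omega-1<\frac{(p-1)t}n .
\]
By \eqref{eq:order}, $h(r)\le b\min\{1,r/\omega\}$. Therefore
\[
\log\varrho(1)^p=p\int_0^1h^{\frac1{p-1}}\,dr\le t(p-\omega)<(p-1)\,t\Big(1+\frac tn\Big).
\]
It remains to use $h'(1)<\Lambda/n$.
\end{proof}

\section{An estimate on the contact set}

In this section $H$ is regular, $\de\Omega$ is smooth, and $w$ is given by Proposition \ref{pr:log}. We fix $R>0$, not necessarily related to $|\Omega|$, take $\Lambda$, $h$, $\varrho$ from Theorem \ref{th:radial}, and assume that
\begin{equation}\label{eq:hyp}
\lambda_1(\Omega)\ge-\Lambda .
\end{equation}
Let $a=b^{1/(p-1)}$, and define
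\begin{align*}
\Omega'&=\{x\in\Omega:\ 0<H(Dw(x))<a\},\\
A&=\{x\in\Omega':\ w(y)\ge w(x)+Dw(x)\cdot(y-x)\text{ for all }y\in\overline\Omega\}.
\end{align*}
The set $A$ is relatively closed in the open set $\Omega'$, and $D^2w\ge0$ on $A$. In $\Omega'$ we introduce the smooth maps
\[
r(x)=h^{-1}\big(H(Dw(x))^{p-1}\big)\in\,]0,R[,\qquad N(x)=H_\xi(Dw(x)),\qquad Y=rN .
\]
Then $H^o(Y)=r$ and $F_p(Dw)=h(r)N$. If $\Omega=\W_R$, the map $Y$ is the identity.

\begin{lemma}\label{le:cover}
$Y(A)=\W_R\setminus\{0\}$.
\end{lemma}

\begin{proof}
It suffices to show that every $\xi$ with $0<H(\xi)<a$ belongs to $Dw(A)$. Let $x_0$ be a minimum point of $w(x)-\xi\cdot x$ in $\overline\Omega$. If $x_0\in\de\Omega$, then $\xi=Dw(x_0)+s\nu$ with $s\ge0$. By the convexity of $H^p$,
\[
bH(\nu)=F_p(Dw(x_0))\cdot\nu\le F_p(\xi)\cdot\nu\le H(\xi)^{p-1}H(\nu)<bH(\nu),
\]
which is impossible. So $x_0\in\Omega$, $Dw(x_0)=\xi$ and $x_0\in A$.
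\end{proof}

We have no control on $D^2w$ outside $A$. The next lemma shows that none is needed, and this is why $\Omega$ can be arbitrary.

\begin{lemma}\label{le:flux}
If $z\in C^1(]0,R])$ is nonnegative and nondecreasing, then $\dive(z(r)N)\ge0$ on $A$, and
\[
\int_A\dive\big(z(r)N\big)\,dx\le z(R)\,P(\Omega).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the supremum of the affine functions which lie below $w$ in $\overline\Omega$ and whose slope $\xi$ satisfies $H(\xi)\le a$. It is convex and finite in $\R^n$, it satisfies $H(D\Gamma)\le a$, and it equals $w$ on $A$. By Alexandrov's theorem \cite[Chapter 6]{eg}, $\Gamma$ has a second order expansion at almost every point, with Hessian equal to the density of the absolutely continuous part of $D^2\Gamma$. At density points of $A$ this expansion coincides with that of $w$. Hence the mollifications $\Gamma_\eps$ satisfy
\[
D\Gamma_\eps\to Dw,\qquad D^2\Gamma_\eps\to D^2w\qquad\text{a.e. in }A .
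\]
They are convex, and $H(D\Gamma_\eps)\le a$.

Fix $0<s_0<a$ and a smooth nondecreasing function $\chi$ which vanishes near $0$ and equals $1$ in $[s_0,a]$. Put
\[
\phi(s)=\chi(s)\,z\big(h^{-1}(s^{p-1})\big),\qquad Z(\xi)=\phi(H(\xi))H_\xi(\xi).
\]
The field $Z$ is $C^1$ in $\{H\le a\}$, and $H^o(Z)\le z(R)$. Its Jacobian matrix
\[
DZ=\phi'(H)\,H_\xi\otimes H_\xi+\phi(H)\,H_{\xi\xi}
\]
is symmetric and positive semidefinite. Therefore $\dive Z(D\Gamma_\eps)=\tr(DZ\,D^2\Gamma_\eps)\ge0$ everywhere, and in the same way $\dive Z(Dw)\ge0$ on $A$. Moreover
\[
\int_\Omega\dive Z(D\Gamma_\eps)\,dx=\int_{\de\Omega}Z(D\Gamma_\eps)\cdot\nu\,d\sigma\le z(R)P(\Omega).
\]
Since $Z(Dw)=z(r)N$ where $H(Dw)>s_0$, Fatou's lemma gives the assertion with $A\cap\{H(Dw)>s_0\}$ in place of $A$. We conclude by letting $s_0\to0$.
\end{proof}

We now choose $z$. For $0<r\le R$, define
\begin{equation}\label{eq:z}
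\zeta=\varrho^ph'+m\tau-\Lambda,\qquad z=r\zeta,\qquad E=(p-1)h^{p'},\qquad G=z'+m\zeta+mE,
\end{equation}
and put $\mu=m(\varrho^p-1)>0$. We have $\zeta(0^+)=\Lambda/n+m\Lambda/n-\Lambda=0$. By \eqref{eq:system} and $\tau'=-\delta/r$,
\[
r\zeta'=\mu\delta>0 .
\]
So $\zeta$, $z$, $z'=\zeta+\mu\delta$ and $G$ are positive. Equation \eqref{eq:riccati} gives $m(\zeta+E)=\mu h'$. It follows that
\begin{equation}\label{eq:weights}
G=z'+\mu h'=\zeta+\mu\tau .
\end{equation}
These two identities are what makes the following estimate sharp.

\begin{lemma}\label{le:point}
At every point of $A$,
\[
\dive\big(z(r)N\big)+m(p-1)H(Dw)^p\ge G(r)\,|\det DY| .
\]
\end{lemma}

\begin{proof}
We have $Dr=c\,D^2w\,N$ with $c>0$, and $DN=H_{\xi\xi}(Dw)\,D^2w$. Write $H_{\xi\xi}(Dw)=\sum_{i=1}^mv_i\otimes v_i$, and set
\[
\alpha=N\cdot Dr=c\,D^2w(N,N)\ge0,\qquad\eta=\frac rm\dive N=\frac rm\sum_{i=1}^mD^2w(v_i,v_i)\ge0 .
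\]
Let $C$ be the square matrix with columns $\sqrt c\,N,\sqrt r\,v_1,\dots,\sqrt r\,v_m$. Then $DY=CC^TD^2w$. Hadamard's inequality for the positive semidefinite matrix $C^TD^2w\,C$, followed by the arithmetic--geometric mean inequality, gives
\begin{equation}\label{eq:det}
0\le\det DY=\det(C^TD^2w\,C)\le\alpha\,\eta^m .
\end{equation}
For any $C^1$ function $g$,
\[
\dive\big(g(r)N\big)=g'(r)\,\alpha+m\,\frac{g(r)}r\,\eta .
\]
Also, $(p-1)H(Dw)^p=E(r)$. In view of \eqref{eq:det}, we must prove that
\begin{equation}\label{eq:goal}
z'\alpha+m\zeta\eta+mE\ge G\,\alpha\,\eta^m ,
\end{equation}
and we may assume $\alpha,\eta>0$.

Taking $g=h$ and using \eqref{eq:w}, \eqref{eq:hyp} and \eqref{eq:riccati}, we find
\[
h'\alpha+m\tau\eta\le\Lambda-E=h'+m\tau .
\]
By the weighted arithmetic--geometric mean inequality, this implies
\begin{equation}\label{eq:constraint}
\alpha^{h'}\eta^{m\tau}\le1 .
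\end{equation}
Apply the same inequality to $\alpha,\eta,1$ with the weights $z'/G$, $m\zeta/G$, $mE/G$. Together with \eqref{eq:constraint} and \eqref{eq:weights}, it yields
\[
\frac{z'\alpha+m\zeta\eta+mE}G\ge\big(\alpha^{z'}\eta^{m\zeta}\big)^{1/G}\ge\big(\alpha^{z'+\mu h'}\eta^{m(\zeta+\mu\tau)}\big)^{1/G}=\alpha\,\eta^m .
\]
This is \eqref{eq:goal}.
\end{proof}

\begin{theo}\label{th:smooth}
Under the assumptions of this section,
\[
|\Omega|-|\W_R|\ge\frac{R\,(1-\Theta(t))}{m}\big(P(\Omega)-P(\W_R)\big).
\]
\end{theo}

\begin{proof}
Integrate the inequality of Lemma \ref{le:point} over $A$. By Lemma \ref{le:flux}, the area formula and Lemma \ref{le:cover},
\begin{equation}\label{eq:chain}
z(R)P(\Omega)+m(p-1)\int_\Omega H(Dw)^p\,dx\ge\int_AG(H^o(Y))\,|\det DY|\,dx\ge\int_{\W_R}G(H^o(y))\,dy .
\end{equation}
By \eqref{eq:integrated} and \eqref{eq:hyp}, the left-hand side is at most
\[
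\big(z(R)-mb\big)P(\Omega)+m\Lambda|\Omega| .
\]
By \eqref{eq:z} and \eqref{eq:riccati}, $r^mG=\big(r^m(z-mh)\big)'+m\Lambda r^m$. So, by \eqref{eq:polar}, the right-hand side of \eqref{eq:chain} equals
\[
\big(z(R)-mb\big)P(\W_R)+m\Lambda|\W_R| .
\]
Finally, $z(R)-mb=R\Lambda(\Theta(t)-1)$ by \eqref{eq:z} and \eqref{eq:theta}. Dividing by $m\Lambda$ completes the proof.
\end{proof}

\section{Main results}

From now on $n\ge2$, $1<p<\infty$, $\beta<0$, $H$ is an arbitrary norm, and $\Omega\subset\R^n$ is an arbitrary bounded Lipschitz domain. Recall that $t=|\beta|^{1/(p-1)}R$.

\begin{theo}\label{th:linear}
For every $R>0$, if $\lambda_1(\Omega)\ge\lambda_1(\W_R)$, then
\begin{equation}\label{eq:linear}
|\Omega|-|\W_R|\ge\frac{R\,(1-\Theta(t))}{n-1}\big(P(\Omega)-P(\W_R)\big).
\end{equation}
\end{theo}

\begin{proof}
Fix $0<\rho<R$. Since $h(\rho)<b$, inequality \eqref{eq:concave} gives
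\[
\lambda_1(\Omega,-h(\rho))\ge-\frac{h(\rho)}b\,\Lambda>-\Lambda .
\]
Take $\Omega_j$ and $H_j$ from Lemma \ref{le:approx}. For large $j$ we have $\lambda_1(\Omega_j,-h(\rho))>-\Lambda$. Problem \eqref{eq:riccati} does not depend on the norm. By Remark \ref{re:restrict}, Theorem \ref{th:smooth} therefore applies to $\Omega_j$ and $H_j$, with radius $\rho$ and parameter $-h(\rho)$. Letting $j\to\infty$ and then $\rho\to R$, we obtain \eqref{eq:linear}.
\end{proof}

We can now prove the reverse Faber--Krahn inequality.

\begin{theo}\label{th:main}
Let $|\Omega|=|\W_R|$ and suppose that $\Theta(t)<1$, which holds in particular when $(p-1)t(1+t/n)\le\log n$. Then
\[
\lambda_1(\Omega)\le\lambda_1(\W_R),
\]
with equality only if $\Omega$ is a translate of $\W_R$. More precisely,
\begin{equation}\label{eq:stab}
\frac{\lambda_1(\W_R)-\lambda_1(\Omega)}{|\lambda_1(\W_R)|}\ge\frac{(1-\Theta(t))\,e^{-pt}}{n-1}\left(\frac{P(\Omega)}{P(\W_R)}-1\right).
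\end{equation}
\end{theo}

\begin{proof}
If $\lambda_1(\Omega)\ge\lambda_1(\W_R)$, then \eqref{eq:linear} gives $P(\Omega)\le P(\W_R)$. By the equality case of \eqref{eq:wulff}, $\Omega$ is a translate of $\W_R$. This proves the first statement.

For \eqref{eq:stab} we may then suppose that $\lambda_1(\Omega)<-\Lambda$. By continuity in the parameter, there is $\rho\in\,]0,R[$ with $\lambda_1(\Omega,-h(\rho))=-\Lambda$. Lemma \ref{le:mono} gives $h(\rho)\le\Lambda\rho/n$. It also gives $h'\ge\Lambda\varrho^{-p}/n\ge\Lambda e^{-pt}/n$ in $[0,R]$. Using \eqref{eq:concave}, we get
\begin{equation}\label{eq:stab1}
\frac{-\lambda_1(\Omega)-\Lambda}{\Lambda}\ge\frac{h(R)-h(\rho)}{h(\rho)}\ge e^{-pt}\,\frac{R-\rho}\rho .
\end{equation}
Now apply Theorem \ref{th:linear} with radius $\rho$ and parameter $-h(\rho)$. Since $\Theta(t_\rho)\le\Theta(t)<1$ and $P(\W_\rho)\le P(\W_R)\le P(\Omega)$,
\[
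(R-\rho)P(\W_R)\ge|\W_R|-|\W_\rho|\ge\frac{\rho\,(1-\Theta(t))}{m}\big(P(\Omega)-P(\W_R)\big).
\]
Together with \eqref{eq:stab1}, this is \eqref{eq:stab}.
\end{proof}

\begin{rem}
By \cite{fmp}, the right-hand side of \eqref{eq:stab} controls the square of the Fraenkel asymmetry of $\Omega$ relative to the Wulff shape.

In low dimension the condition $\Theta(t)<1$ is noticeably weaker than \eqref{eq:range}. For instance, let $n=3$, $p=2$, $R=1$ and $\Lambda=k^2$. Then $\varrho(r)=\sinh(kr)/(kr)$, and
\[
t=k\coth k-1,\qquad\Theta=\frac{\sinh^2k-k^2}{k^4}.
\]
Taking $k=2.84$ shows that the ball is the unique maximizer in $\R^3$ whenever $|\beta|R\le1.85$.
\end{rem}

Under a perimeter constraint no restriction on the coupling is needed.

\begin{cor}\label{cor:per}
For every $\beta<0$, if $P(\Omega)\le P(\W_R)$ and $\Omega$ is not a translate of $\W_R$, then $\lambda_1(\Omega)<\lambda_1(\W_R)$.
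\end{cor}

\begin{proof}
Suppose that $\lambda_1(\Omega)\ge\lambda_1(\W_R)$. Put $v=|\Omega|/|\W_R|$ and $s=P(\Omega)/P(\W_R)\le1$. Then \eqref{eq:linear} reads $v\ge1-c\,(1-s)$, where $c=n(1-\Theta(t))/m<1$ by Lemma \ref{le:theta}. So $v\ge s$, with strict inequality if $s<1$. But \eqref{eq:wulff} gives $v\le s^{n/m}\le s$. Hence $v=s=1$ and equality holds in \eqref{eq:wulff}, a contradiction.
\end{proof}

It remains to show that the range in Theorem \ref{th:main} is asymptotically the right one. Given $p$ and a norm $H$ of $\R^n$, let $T_n$ be the supremum of the numbers $T$ such that \eqref{eq:rfk} holds for all bounded Lipschitz domains whenever $t<T$.

\begin{theo}\label{th:critical}
For every $p>1$ there is $n_p$ such that, for all $n\ge n_p$ and all norms of $\R^n$,
\[
\log n-\frac{(\log n)^2}{(p-1)\,n}\le(p-1)\,T_n\le\log n+\frac{p-1}{p}\log\log n+8 .
\]
\end{theo}

\begin{proof}
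If $(p-1)t$ does not exceed the left-hand side, then \eqref{eq:range} holds. So the lower bound follows from Theorem \ref{th:main}.

For the upper bound we use a shell as a competitor, as in \cite{fk}. Let $R=1$, and define $t=b^{1/(p-1)}$ and $\eps$ by
\[
(p-1)t=\log n+\frac1{p'}\log\log n+8,\qquad\eps=\frac12(\log n)^{-1/p'} .
\]
Thus $e^{-(p-1)t}=2e^{-8}\eps/n$. In what follows $n$ is large, depending only on $p$.

The proof of Lemma \ref{le:theta} shows that $\Lambda\le2nb$. By \eqref{eq:order}, $br\le h(r)\le2br$ and $h'\le2b$. Integrating the first identity in \eqref{eq:system} gives $\delta(1)\le2ptb/(n+1)\le b/2$, that is, $h'(1)\ge b/2$. So the function $f(s)=\Lambda-(p-1)|s|^{p'}$ satisfies
\begin{equation}\label{eq:f}
f(s)\ge f(b)=mb+h'(1)\ge mb+\frac b2\qquad\text{for }|s|\le b .
\end{equation}

Let $g$ be the solution of
\[
g'+\frac mr\,g=f(g),\qquad g(\eps)=0,
\]
and let $]r_1,r_2[\,\subset\,]0,\infty[$ be the largest interval containing $\eps$ in which $|g|<b$. There $(r^mg)'\ge mb\,r^m$ by \eqref{eq:f}. Hence $g$ has the sign of $r-\eps$, and
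\begin{equation}\label{eq:g}
b\,r^m\ge r^m|g(r)|\ge\frac{mb}n\,|r^n-\eps^n| .
\end{equation}
It follows that $0<r_1<r_2<\infty$, $g(r_1)=-b$ and $g(r_2)=b$. Consider the shell $S=\{r_1<H^o<r_2\}$. Lemma \ref{le:field}, with $X=g(H^o(x))\,x/H^o(x)$, gives
\begin{equation}\label{eq:shell}
\lambda_1(S)\ge-\Lambda=\lambda_1(\W_1).
\end{equation}
We claim that $|S|<|\W_1|$.

We first estimate the inner radius. By \eqref{eq:g}, $\eps^n\le r_1^n+\frac nm r_1^m\le3r_1^m$. Since $\eps^{1/m}\ge1/2$,
\begin{equation}\label{eq:inner}
r_1^n\ge\Big(\frac{\eps^n}3\Big)^{n/m}\ge\frac{\eps^{n+1}}{18}.
\end{equation}

We turn to the outer radius. The functions $g$ and $h$ solve the same equation, and $g(\eps)<h(\eps)$. So their graphs do not meet, $r_2>1$, and $d=h-g$ is positive in $[\eps,1]$. By convexity,
\begin{equation}\label{eq:d}
(r^md)'=-(p-1)\,r^m\big(h^{p'}-g^{p'}\big)\le-p\,g^{\frac1{p-1}}\,r^md .
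\end{equation}
In particular $d(r)\le(\eps/r)^mh(\eps)\le2^{-m}h(r)$ for $2\eps\le r\le1$. Thus $g(r)\ge(1-2^{-m})br$ in that interval, and
\[
p\int_\eps^1g^{\frac1{p-1}}\,dr\ge(1-2^{-m})^{\frac1{p-1}}\Big(1-\frac1{\log n}\Big)(p-1)t\ge(p-1)t-2 .
\]
Integrating \eqref{eq:d}, we find
\[
b-g(1)=d(1)\le2b\,\eps^ne^{2-(p-1)t}=\frac{4e^{-6}\,b\,\eps^{n+1}}n .
\]
By \eqref{eq:f}, $g'\ge b/2$ in $[1,r_2]$. Hence $n(r_2-1)\le8e^{-6}\eps^{n+1}\le1$, and
\[
r_2^n-1\le2n(r_2-1)\le16e^{-6}\eps^{n+1}<\frac{\eps^{n+1}}{18}.
\]
Comparing with \eqref{eq:inner}, we get $r_2^n-r_1^n<1$, which is the claim.

Therefore $|S|=|\W_{R'}|$ for some $R'<1$. By Corollary \ref{cor:per} and \eqref{eq:shell},
\[
\lambda_1(\W_{R'})<\lambda_1(\W_1)\le\lambda_1(S).
\]
So \eqref{eq:rfk} fails at the coupling $tR'$, and $T_n\le tR'<t$.
\end{proof}

\end{document}
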